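\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Bounded Gaps between Primes in Beatty Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the sieve theorem of Baker and Zhao and of their bounds for gaps between primes in Beatty sequences. The argument yields a smaller bound and needs no Diophantine hypothesis.
\end{abstract}

\maketitle

2020 Mathematics Subject Classification: 11B05, 11L20, 11N35

\section{Introduction}

Zhang \cite{Zh} proved that consecutive primes are infinitely often a bounded distance apart. Maynard \cite{May}, and independently Tao, extended this from pairs to clusters of any fixed number $t\ge2$ of primes. Baker and Zhao \cite[Theorem 1]{BZ} gave a form of Maynard's sieve for primes in a prescribed set and applied it to the Beatty sequence $[\alpha m+\beta]$, $m\geq 1$, where $\alpha>1$ is irrational. Writing $\gamma=\alpha^{-1}$, they found, for large $N$, a set of $t$ primes of this form in $[N,2N)$ whose diameter is at most an absolute constant times
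\begin{align}
&\alpha(\log\alpha+t)e^{8t}, &&\text{if $\|\gamma r\|\gg r^{-3}$ for all $r\ge1$;}\label{bz2}\\
&\alpha(\log\alpha+t)e^{7.743t}, &&\text{if $N=r^2$, $|\gamma-v/r|<r^{-2}$, $(v,r)=1$.}\label{bz3}
\end{align}
These are \cite[Theorems 2 and 3]{BZ}. Theorem~\ref{sieve} below contains their sieve theorem, and Theorem~\ref{beatty} contains both \eqref{bz2} and \eqref{bz3}.

Two changes shorten the proof. First, we write the sieve weights in terms of Ramanujan sums and replace the shifts $n+h_i$ by independent residues. Both main terms then come from orthogonality, and one Euler product bounds the cost of the replacement. This takes the place of the two diagonalizations in \cite[Section 3]{BZ}. Second, we keep the sum over moduli inside Cauchy's inequality when estimating exponential sums. Only geometric series remain, and the level of distribution is $1/3$. The character sums, the Harman sieve and the numerical integration of \cite{BZ} are no longer needed. Nor do we need, or reprove, their auxiliary Theorems 4 and 5.

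The second device, combined with Heath-Brown's identity \cite{HB}, is due to Todorova and Tolev \cite{TT}. Shao and Ter\"av\"ainen \cite{ST} extended the level $1/3$ to nilsequences and obtained bounded gaps in polynomial Bohr sets. Our weights are essentially Maynard's, and the link between Selberg's sieve and Ramanujan sums is classical (see \cite{Mot}). Fourier-analytic evaluations of Maynard's main terms appear in \cite{Pol,Vat}. The idea of making the $\gamma h_i$ cluster modulo $1$ is used in \cite{BZ} and by Chua, Park and Smith \cite{CPS}, who treated $\alpha$ of finite type. For Bohr sets with Diophantine frequencies, Benatar \cite{Ben} states a bound with exponent $4$ for the lower limit of the gaps, with unspecified dependence on the width of the set.

Our notation is as follows. The number $N$ is large, $o(1)$ refers to $N\to\infty$, and
\[ \LL=\log N,\qquad D_0=\frac{\log\LL}{\log\log\LL}. \]
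The letter $p$ denotes a prime, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The functions $\Lambda,\mu,\varphi,\omega,\tau,\tau_k$ are the standard ones. A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime.

In Theorem~\ref{sieve} and its proof, the integers $k,t\ge2$ and the positive numbers $b,\theta,\varepsilon$ are fixed, and implied constants may depend on them. The remaining data may vary with $N$. They are a natural number $V\le N^2$, an admissible set $\HH=\{h_1,\dots,h_k\}$ such that
\begin{equation}\label{div}
p\mid h_i-h_j,\ i\ne j\quad\Longrightarrow\quad p\le D_0\ \text{ or }\ p\mid V,
\end{equation}
finitely supported real functions $u_0,\dots,u_k$ on $\mathbb Z$, and positive numbers $U_0,\dots,U_k$. With $\sum^*$ denoting a sum over squarefree $q\le N^\theta$ coprime to $V$, we impose two regularity conditions.
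\begin{enumerate}[(I)]
\item The function $u_0$ satisfies
\[ \sideset{}{^*}\sum_q\tau_{3k}(q)\max_a\Bigl|\sum_{n\equiv a\bmod q}u_0(n)-\frac{U_0}{q}\Bigr|\ll U_0\LL^{-k-\varepsilon}. \]
\item For $1\le m\le k$,
\[ \sideset{}{^*}\sum_q\tau_{3k}(q)\max_{(a+h_m,q)=1}\Bigl|\sum_{n\equiv a\bmod q}u_m(n)-\frac{U_m}{\varphi(q)}\Bigr|\ll U_0\LL^{-k-\varepsilon}. \]
Also $U_m\ge(b+o(1))VU_0/(\varphi(V)\LL)$, and $u_m(n)=0$ whenever $n+h_m$ has a prime factor less than $N^{\theta/2}$.
\end{enumerate}

\begin{theorem}\label{sieve}
Assume these hypotheses, and suppose that $M_k>(2t-2)/(b\theta)$, with $M_k$ as defined at the end of this section. If $N$ is large, some integer $n$ satisfies
\begin{equation}\label{concl}
u_1(n)+\dots+u_k(n)>(t-1)u_0(n).
\end{equation}
\end{theorem}

To recover \cite[Theorem 1]{BZ}, take, in the notation of that paper, $V=q_0q_1$ and
\[ u_0=\one_{\mathcal A},\quad U_0=\frac Y{q_0},\quad
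u_m(n)=\one_{\mathcal A}(n)\one_{\mathcal A}(n+h_m)\sum_g\pm\varrho_g(n+h_m),\quad
U_m=\sum_g\frac{\pm Y_{g,m}}{\varphi(q_0)}, \]
where $\sum_g\pm\varrho_g$ is their minorant for the indicator of the primes. Their set $\mathcal A$ lies in one class modulo $q_0$, while $q_0/\varphi(q_0)\ll\log\LL$ and $\varphi(q_1)\sim q_1$. Hence their conditions (I) and (II) imply ours with $\varepsilon/2$ for $\varepsilon$. They assume $k\ge k_0$, the least integer for which our inequality on $M_k$ holds, and we reduce to $k=k_0$ by discarding elements of $\HH$. Now \eqref{concl} forces at least $t$ of the $n+h_m$ to be primes in $\mathcal A$, which is their conclusion.

\begin{theorem}\label{beatty}
Let $c>6$ and $t\ge2$, let $\alpha>1$ be irrational, and let $\beta$ be real. For every $N\ge N_0(c,t,\alpha,\beta)$, the interval $[N,2N)$ contains a set of $t$ primes of the form $[\alpha m+\beta]$ with diameter at most
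\[ C_1\alpha e^{ct}, \]
where $C_1$ depends only on $c$.
\end{theorem}

The choice $c=7$ gives \eqref{bz2} and \eqref{bz3}. The estimate of Bombieri--Vinogradov type behind Theorem~\ref{beatty} is the following variant of the lemma in \cite{TT}, which we prove in full.

\begin{theorem}\label{twist}
Let $0<\theta<1/3$ and $A>0$, and let $C$ be a constant, sufficiently large in terms of $A$. Suppose that the real number $\gamma$ satisfies
\begin{equation}\label{minor}
\Bigl|\gamma-\frac vr\Bigr|\le\frac1{r^2},\qquad (v,r)=1,\qquad \LL^C\le r\le N\LL^{-C}.
\end{equation}
Then, uniformly in $\gamma$, in integers $j\ne0$ and in intervals $\II\subset[N,2N]$,
\[ \sum_{q\le N^\theta}\max_{(a,q)=1}\Bigl|\sum_{\substack{n\in\II\\ n\equiv a\bmod q}}\Lambda(n)e(j\gamma n)\Bigr|\ll|j|N\LL^{-A}. \]
\end{theorem}

It remains to define $M_k$. For a Riemann integrable function $F:[0,\infty)^k\to\mathbb R$ vanishing when $x_1+\dots+x_k>1$, put
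\[ I(F)=\int F^2\,dx_1\cdots dx_k,\qquad J_m(F)=\int\Bigl(\int F\,dx_m\Bigr)^2\prod_{i\ne m}dx_i. \]
Then $M_k$ is the supremum of $\sum_{m=1}^kJ_m(F)/I(F)$ over such $F$ with $I(F)>0$. In place of the sharper bound quoted in \cite{BZ}, we use \cite[Proposition 4.3]{May}: for all large $k$,
\begin{equation}\label{Mk}
M_k>\log k-2\log\log k-2.
\end{equation}
Apart from this and elementary estimates, we quote only the classical Bombieri--Vinogradov theorem \eqref{BV} and Vinogradov's lemma \eqref{vino}.

\section{Deduction of Theorem~\ref{sieve} from a Proposition}

The hypothesis on $M_k$ allows us to fix $F$ with $|F|\le1$, and $\kappa\in(0,\theta/2)$, so that
\begin{equation}\label{choice}
b\kappa\sum_{m=1}^kJ_m(F)>(t-1)I(F).
\end{equation}
Put
\[ R=N^\kappa,\qquad W=\prod_{\substack{p\le D_0\\ p\nmid V}}p,\qquad
P=\prod_{\substack{p\le R\\ p\nmid VW}}p,\qquad B=\frac{\varphi(VW)}{VW}\log R. \]
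Then $W=\LL^{o(1)}$ and $B=\LL^{1+o(1)}$. Each prime $p\mid P$ exceeds $D_0$, and the $h_i$ are distinct modulo $p$ by \eqref{div}. For $r\mid P$ we use the normalized Ramanujan sum
\[ \xi_r(x)=\prod_{p\mid r}\frac{1-p\one_{p\mid x}}{p-1}=\frac1{\varphi(r)}\sum_{d\mid(r,x)}\mu(d)d. \]
Letting $\mathbf r$ run over all $k$-tuples of divisors of $P$, with no coprimality condition, define
\[ y_{\mathbf r}=F\Bigl(\frac{\log r_1}{\log R},\dots,\frac{\log r_k}{\log R}\Bigr),\qquad
G(x_1,\dots,x_k)=\sum_{\mathbf r}y_{\mathbf r}\prod_{i=1}^k\xi_{r_i}(x_i). \]
The sieve weight is $w(n)=G(n+h_1,\dots,n+h_k)^2$. Let $\E_0$ denote the average over all $n$ modulo $P$. For $1\le m\le k$, let $\E_m$ denote the average over those $n$ with $(n+h_m,P)=1$.

\begin{proposition}\label{means}
We have $\E_0w=(I(F)+o(1))B^k$, and $\E_mw=(J_m(F)+o(1))B^{k+1}$ for $1\le m\le k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{sieve}]
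By admissibility there is a $\nu$ with $(\nu+h_i,W)=1$ for every $i$. Consider
\[ S_m=\sum_{n\equiv\nu\bmod W}u_m(n)w(n)\qquad(0\le m\le k). \]
The second formula for $\xi_r$ gives
\[ G(x_1,\dots,x_k)=\sum_{d_i\mid x_i\ \forall i}\lambda_{\mathbf d},\qquad
\lambda_{\mathbf d}=\Bigl(\prod_i\mu(d_i)d_i\Bigr)\sum_{\mathbf r:\ d_i\mid r_i\ \forall i}\frac{y_{\mathbf r}}{\prod_i\varphi(r_i)}. \]
Here $\lambda_{\mathbf d}=0$ unless each $d_i$ divides $P$ and $\prod_i d_i\le R$. Moreover
\[ |\lambda_{\mathbf d}|\le\prod_i\Bigl(\frac{d_i}{\varphi(d_i)}\sum_{s\le R}\frac1{\varphi(s)}\Bigr)\ll\LL^{k+o(1)}. \]

On expanding the square, we attach $\lambda_{\mathbf d}\lambda_{\mathbf e}$ to the system $[d_i,e_i]\mid n+h_i$ $(1\le i\le k)$. This system is insoluble unless the $[d_i,e_i]$ are pairwise coprime. If they are, it combines with $n\equiv\nu\pmod W$ into a single class $a$ modulo
\[ q=W\prod_i[d_i,e_i]\le WR^2\le N^\theta. \]
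This $q$ is squarefree, is coprime to $V$, and arises from at most $\tau_{3k}(q)$ pairs $\mathbf d,\mathbf e$. The system has probability $W/q$ under $\E_0$. Under $\E_m$, $m\ge1$, it has probability $\varphi(W)/\varphi(q)$ if $(a+h_m,q)=1$. Otherwise it has probability $0$, and $u_m$ vanishes on the class. Thus (I) and (II) give
\[ S_0=\frac{U_0}W\E_0w+O(U_0\LL^{k-\varepsilon/2}),\qquad
S_m=\frac{U_m}{\varphi(W)}\E_mw+O(U_0\LL^{k-\varepsilon/2}). \]
The errors are $o(U_0B^k/W)$, and $U_mB/\varphi(W)\ge(b\kappa+o(1))U_0/W$ by (II). Hence Proposition~\ref{means} and \eqref{choice} yield
\[ \sum_{m=1}^kS_m-(t-1)S_0\ge\frac{U_0B^k}W\Bigl(b\kappa\sum_{m=1}^kJ_m(F)-(t-1)I(F)+o(1)\Bigr)>0. \]
Since $w\ge0$, some $n$ satisfies \eqref{concl}.
\end{proof}

\section{Proof of Proposition~\ref{means}}

\begin{lemma}\label{measure}
The measure with mass $1/(B\varphi(r))$ at $\log r/\log R$, for each $r\mid P$ with $r\le R$, converges weakly to Lebesgue measure on $[0,1]$.
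\end{lemma}

\begin{proof}
Put $X=VW\le N^3$ and $H_X(y)=\sum_{r\le y,\,(r,X)=1}\mu^2(r)/\varphi(r)$. We have
\[ \sum_{d\mid X}\frac{\mu^2(d)}{\varphi(d)}=\frac X{\varphi(X)},\qquad
\sum_{d\mid X}\frac{\mu^2(d)\log d}{\varphi(d)}=\frac X{\varphi(X)}\sum_{p\mid X}\frac{\log p}p\ll\frac X{\varphi(X)}\log\LL. \]
So the terms with $d>e^{\sqrt\LL}$ make up a proportion $o(1)$ of the first sum. Every squarefree number is uniquely $dr$ with $d\mid X$ and $(r,X)=1$, whence
\[ H_1(y)\le\frac X{\varphi(X)}H_X(y)\le(1+o(1))H_1\bigl(ye^{\sqrt\LL}\bigr). \]
The classical estimate $H_1(y)=\log y+O(1)$ now gives $H_X(R^x)/B\to x$ for each $x\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{means}]
We first replace the $n+h_i$ by independent random residues $x_i$ modulo $P$. Under $\E_0'$ they are all uniform. Under $\E_m'$, $m\ge1$, the residue $x_m$ is instead uniform on the reduced classes.

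The function $\xi_p$ equals $-1$ on multiples of $p$ and $1/(p-1)$ elsewhere, so it has mean $0$ and mean square $1/(p-1)$. Therefore $\xi_r\xi_s$ has mean $\one_{r=s}/\varphi(r)$. On the reduced classes, $\xi_r$ is the constant $1/\varphi(r)$. This gives the exact formulas
\[ \E_0'G^2=\sum_{\mathbf r}\frac{y_{\mathbf r}^2}{\prod_i\varphi(r_i)},\qquad
\E_m'G^2=\sum_{(r_i)_{i\ne m}}\frac1{\prod_{i\ne m}\varphi(r_i)}\Bigl(\sum_{r_m}\frac{y_{\mathbf r}}{\varphi(r_m)}\Bigr)^2. \]
Divided by $B^k$ and $B^{k+1}$ respectively, these are integrals of fixed Riemann integrable functions against the $k$-th and $(k+1)$-th powers of the measure in Lemma~\ref{measure}. They therefore tend to $I(F)$ and $J_m(F)$.

Now fix $m$, and put $\ell=k$ if $m=0$ and $\ell=k+1$ otherwise. It suffices to show that $\E_mw-\E_m'G^2=o(B^\ell)$. Write
\[ G^2=\sum_{\mathbf r,\mathbf s}y_{\mathbf r}y_{\mathbf s}\prod_{p\mid P}f_p(S_p,T_p),\qquad
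f_p(S,T)=\prod_{i\in S}\xi_p(x_i)\prod_{i\in T}\xi_p(x_i), \]
where $S_p=\{i:p\mid r_i\}$ and $T_p=\{i:p\mid s_i\}$. Let $a_p(S,T)$ be the mean of $f_p(S,T)$ under $\E_m$, with $x_i=n+h_i$, and let $a_p'(S,T)$ be its mean under $\E_m'$. In both models the mean of the product over $p$ is the product of the means, by the Chinese remainder theorem.

We have $|f_p(S,T)|\le1$, and its value depends only on the set $\{i:p\mid x_i\}$. In both models this set omits $m$, equals $\{i\}$ with probability $1/p+O(p^{-2})$ for each $i\ne m$, and has more than one element with probability $O(p^{-2})$. Hence, for some $c_k$ depending only on $k$,
\[ |a_p(S,T)-a_p'(S,T)|\le c_kp^{-2}. \]
Furthermore,
\[ \sigma_p:=\sum_{S,T}|a_p'(S,T)|=\Bigl(1+\frac1{p-1}\Bigr)^{\ell}, \]
because each uniform coordinate contributes a factor $1+1/(p-1)$, and a reduced coordinate contributes its square. We apply the inequality
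\[ \Bigl|\prod_p a_p-\prod_p a_p'\Bigr|\le\prod_p\bigl(|a_p'|+c_kp^{-2}\bigr)-\prod_p|a_p'| \]
and sum over $\mathbf r,\mathbf s$, that is, over all $4^k$ choices of $(S_p,T_p)$ at each prime. As $|y_{\mathbf r}|\le1$, we get
\[ |\E_mw-\E_m'G^2|\le\prod_{p\mid P}\bigl(\sigma_p+4^kc_kp^{-2}\bigr)-\prod_{p\mid P}\sigma_p\ll\frac1{D_0}\Bigl(\frac P{\varphi(P)}\Bigr)^{\ell}. \]
Finally $P/\varphi(P)\ll B$ by Mertens' theorem, since $VW$ has $O(1)$ prime factors above $R$.
\end{proof}

\section{Further Lemmas}

For an integer $j\ne0$, put
\[ \Delta_j(d)=\min\bigl(N/d,\ \|j\gamma d\|^{-1}\bigr). \]

\begin{lemma}\label{geom}
Let $A>0$ and $0<\eta<1$. If \eqref{minor} holds with a constant $C\ge2A+1025$, then
\[ \sum_{d\le N^{1-\eta}}\tau(d)^5\Delta_j(d)\ll|j|N\LL^{-A}. \]
\end{lemma}

\begin{proof}
Vinogradov's lemma \cite[Lemma 2.2]{Vau} states that if $|\gamma-v/r|\le r^{-2}$, $(v,r)=1$ and $1\le D\le X$, then
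\begin{equation}\label{vino}
\sum_{n\le D}\min\bigl(X/n,\ \|\gamma n\|^{-1}\bigr)\ll(X/r+D+r)\log(2Dr).
\end{equation}
Take $X=|j|N$ and $D=|j|N^{1-\eta}$, and keep only the terms $n=|j|d$. This gives $\sum_d\Delta_j(d)\ll j^2N\LL^{1-C}$. Also $\sum_d\tau(d)^{10}\Delta_j(d)\le N\sum_d\tau(d)^{10}/d\ll N\LL^{1024}$. The lemma follows by Cauchy's inequality.
\end{proof}

\begin{lemma}\label{decomp}
Let $z=(2N)^{1/3}$ and let $f$ be supported on $[N,2N]$. Then $\sum_n\Lambda(n)f(n)$ is a sum of $O(\LL^6)$ expressions
\[ S=\sum_{m\le2N/K}\ \sum_{K<l\le2K}a_mb_lf(ml),\qquad a_m\ll\LL\tau(m)^4,\quad b_l\ll\LL, \]
each of which satisfies one of the following.
\begin{enumerate}[(i)]
\item $K\ge z$, and either $b_l=1$ for all $l$ or $b_l=\log l$ for all $l$.
\item $N^{1/6}/2\le K<z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_z$ be the restriction of $\mu$ to $[1,z]$, and let $\delta$ be the identity for Dirichlet convolution. Since $\delta-\mu_z*1$ vanishes on $[1,z]$, the function $(\delta-\mu_z*1)^{*3}*\Lambda$ vanishes on $[1,2N]$. In that range we obtain Heath-Brown's identity
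\[ \Lambda=3\,\mu_z*\log{}-3\,\mu_z*\mu_z*1*\log{}+\mu_z*\mu_z*\mu_z*1*1*\log. \]
Each term has at most six variables. Split each variable into ranges $(K,2K]$ with $K=2^iz$, $i\in\mathbb Z$. In each of the $O(\LL^6)$ nonzero sums that result, let $l$ be a variable with the largest $K$, and let $m$ be the product of the others. Then $(2K)^6\ge N$ and $a_m\ll\LL\tau_5(m)\le\LL\tau(m)^4$. If $K\ge z$, the variable $l$ cannot carry $\mu_z$.
\end{proof}

\begin{lemma}\label{tuple}
Let $k\ge2$, $\alpha>1$, $\gamma=\alpha^{-1}$ and $\beta\in\mathbb R$. There are an admissible set $\HH$ of $k$ positive integers and an arc $\JJ\subset\mathbb R/\mathbb Z$ of length $\gamma/3$ with the following properties. The diameter of $\HH$ is $O(\alpha k\log k)$, with an absolute implied constant. If $n$ is large and $\gamma n\in\JJ$, then every $n+h$ with $h\in\HH$ has the form $[\alpha m+\beta]$, $m\ge1$.
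\end{lemma}

\begin{proof}
Put $s=\lceil3\alpha\rceil$. The integers with no prime factor $p\le k$ form a periodic set of density $\gg1/\log k$. Averaging over a period, we find a block of $O(sk\log k)$ consecutive positive integers containing at least $sk$ of them. Cut $\mathbb R/\mathbb Z$ into $s$ equal arcs. For some $k$ of these integers $h$, the points $\gamma h$ lie in the same arc, which has length at most $\gamma/3$. Let these integers form $\HH$. The set is admissible, since it misses $0$ modulo each $p\le k$ and is too small to cover the classes modulo any larger prime.

A large integer $x$ has the form $[\alpha m+\beta]$ exactly when $\gamma x\in(\gamma\beta-\gamma,\gamma\beta]\pmod1$. This arc has length $\gamma$, so we can place $\JJ$ in such a way that all the translates $\JJ+\gamma h$ lie inside it.
\end{proof}

\section{Proof of Theorem~\ref{twist}}

For suitable reduced classes $n_q$ modulo $q$ and numbers $\zeta_q$ of modulus $1$, the sum to be estimated is $\sum_n\Lambda(n)f(n)$, where
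\[ f(n)=\one_{\II}(n)\,e(j\gamma n)\sum_{q\le N^\theta}\zeta_q\one_{n\equiv n_q\bmod q}. \]
We bound the sums $S$ of Lemma~\ref{decomp}. Put $\eta=(1/3-\theta)/2$ and
\[ T=\sum_{d\le N^{1-\eta}}\tau(d)^5\Delta_j(d). \]

In case (i), fix $m$ and $q$, and note that $mq\le(2N)^{2/3}N^\theta\le N^{1-\eta}$. As $n_q$ is reduced, the $l$ that occur form a progression, possibly empty, with difference $q$ and $O(N/(mq))$ terms. We sum the geometric series, using partial summation if $b_l=\log l$, and find that
\[ S\ll\LL^2\sum_{m,q}\tau(m)^4\Delta_j(mq)\le\LL^2T. \]

In case (ii), Cauchy's inequality in $m$ gives
\[ |S|^2\ll\LL^{O(1)}\frac NK\sum_{K<l,l'\le2K}\ \sum_{q,q'\le N^\theta}\Bigl|\sum_me\bigl(j\gamma m(l-l')\bigr)\Bigr|, \]
where the last sum is subject to
\[ ml,\ ml'\in\II,\qquad ml\equiv n_q\pmod q,\qquad ml'\equiv n_{q'}\pmod{q'}. \]
Here $K[q,q']\le zN^{2\theta}\le N^{1-\eta}$. The $m$ that occur form a progression, possibly empty, with difference $[q,q']$ and $O(N/(K[q,q']))$ terms. The terms with $l=l'$ therefore contribute
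\[ \ll N\sum_{q,q'}\frac1{[q,q']}\ll N\LL^3 \]
to the quadruple sum. If $l\ne l'$, the sum over $m$ is $O(\Delta_j(d))$ with $d=|l-l'|[q,q']\le K[q,q']$. A given $d$ arises $O(K\tau(d)^2)$ times, since $q$ and $q'$ divide $d$ and then determine $|l-l'|$. Consequently
\[ |S|^2\ll\LL^{O(1)}(N^2/K+NT)\ll\LL^{O(1)}(N^{11/6}+NT). \]
All the exponents of $\LL$ are absolute. The theorem follows on bounding $T$ by Lemma~\ref{geom}, with $2A+O(1)$ in place of $A$. \qed

\section{Proof of Theorem~\ref{beatty}}

Fix $c'\in(6,c)$ and $\theta\in(2/c',1/3)$ in terms of $c$. By \eqref{Mk}, there is a $k_1=k_1(c)\ge 2$ such that $M_k\ge2(\log k)/(c'\theta)$ for $k\ge k_1$. Take $k=\lceil k_1e^{c't}\rceil$, so that $M_k\ge2t/\theta$. Let $\HH$ and $\JJ$ be given by Lemma~\ref{tuple}. The diameter of $\HH$ is at most $C_1(c)\alpha e^{ct}$. From now on, implied constants may depend on $c,t,\alpha,\beta$.

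Let $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$ otherwise. We shall choose $u_0\ge0$ supported on the integers $n\in[N,3N/2]$ with $\gamma n\in\JJ$, and put
\[ u_m(n)=u_0(n)\frac{\vartheta(n+h_m)}{\log2N}\qquad(1\le m\le k). \]
If $n$ satisfies \eqref{concl}, then at least $t$ of the $n+h_m$ are prime, and they lie in $[N,2N)$ and in the Beatty sequence. For large $N$, condition \eqref{div} and the support condition in (II) are clear. It remains to verify the estimates in (I) and (II), which we do with $b=\varepsilon=1$.

Write $E_0(q)$ and $E_m(q)$ for the maxima in (I) and (II). For the choices below they are trivially $O(N\LL/q)$. Cauchy's inequality therefore removes the divisor weight:
\begin{equation}\label{unweight}
\sideset{}{^*}\sum_q\tau_{3k}(q)E_m(q)\ll\Bigl(N\LL^{9k^2+1}\sideset{}{^*}\sum_qE_m(q)\Bigr)^{1/2}\qquad(0\le m\le k).
\end{equation}
We use the Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav} in the following form: for each fixed $A'>0$, uniformly in intervals $\II\subset[N,2N]$,
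\begin{equation}\label{BV}
\sum_{q\le N^{2/5}}\max_{(a,q)=1}\Bigl|\sum_{\substack{n\in\II\\ n\equiv a\bmod q}}\vartheta(n)-\frac{|\II|}{\varphi(q)}\Bigr|\ll N\LL^{-A'}.
\end{equation}
Put $A=9k^2+2k+3$, and fix $C$ large enough for Theorem~\ref{twist} and Lemma~\ref{geom}.

\medskip\noindent
\textbf{Case 1: some fraction $v/r$ satisfies \eqref{minor}.}
Fix a smooth function $\psi\ge0$ on $\mathbb R/\mathbb Z$, supported in $\JJ$ and with integral $1$. Then
\[ \psi(x)=1+\sum_{j\ne0}\psi_je(jx),\qquad\sum_{j\ne0}|j\psi_j|<\infty. \]
Take
\[ V=1,\qquad u_0(n)=\psi(\gamma n)\one_{[N,3N/2]}(n),\qquad U_0=\frac N2,\qquad U_m=\frac N{2\log2N}. \]
Inserting the Fourier series and summing geometric series, we obtain
\[ E_0(q)\ll1+\sum_{j\ne0}|\psi_j|\Delta_j(q). \]
Hence $\sum^*E_0(q)\ll N\LL^{-A}$ by Lemma~\ref{geom}.

For $m\ge1$, insert the same series and take $n+h_m$ as the variable of summation. The constant term is handled by \eqref{BV}, and the other terms by Theorem~\ref{twist}. Replacing $\Lambda$ by $\vartheta$ in that theorem costs only $O(N^{1/2+\theta}\LL)$. Thus
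\[ \sideset{}{^*}\sum_qE_m(q)\ll N\LL^{-A}\Bigl(1+\sum_{j\ne0}|j\psi_j|\Bigr)\ll N\LL^{-A}. \]
Now \eqref{unweight} gives (I) and (II), and Theorem~\ref{sieve} applies.

\medskip
This case already proves \eqref{bz2} and \eqref{bz3}. For \eqref{bz3}, condition \eqref{minor} holds with $r=N^{1/2}$. For \eqref{bz2}, Dirichlet's theorem supplies a reduced fraction with
\begin{equation}\label{dirichlet}
r\le N\LL^{-C},\qquad\Bigl|\gamma-\frac vr\Bigr|\le\frac{\LL^C}{rN}\le\frac1{r^2},
\end{equation}
and $r^{-3}\ll\|\gamma r\|\le\LL^C/N$ forces $r\ge\LL^C$. The second case serves only to remove the restrictions on $\alpha$ and $N$.

\medskip\noindent
\textbf{Case 2: no fraction satisfies \eqref{minor}.}
The fraction in \eqref{dirichlet} now has $r<\LL^C$. Since $\gamma$ is irrational and $\|\gamma r\|\le\LL^C/N$, we have $r\to\infty$ with $N$. For $n$ in $\II=[N,N+N\LL^{-C}]$, the difference $\gamma n-vn/r$ varies by at most $1/r$. So there is an arc $\JJ'$ of length $\gamma/4$ such that $n\in\II$ and $vn/r\in\JJ'$ imply $\gamma n\in\JJ$.

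We count the classes $x$ modulo $r$ with $x/r\in\JJ'$ and $(x+vh_m,r)=1$ for all $m$. Each $p\mid r$ excludes $\nu_p\le\min(k,p-1)$ classes modulo $p$, so $1-\nu_p/p\ge1/(k+1)$. By inclusion and exclusion the count is
\[ \frac{\gamma r}4\prod_{p\mid r}\Bigl(1-\frac{\nu_p}p\Bigr)+O\bigl((k+1)^{\omega(r)}\bigr). \]
This is positive, because $(k+1)^{\omega(r)}=r^{o(1)}$. Choose such an $x$ and solve $vn_0\equiv x\pmod r$. Then $(n_0+h_m,r)=1$ for all $m$.

Let $u_0$ be the indicator of $\{n\in\II:n\equiv n_0\bmod r\}$, and take
\[ V=r,\qquad U_0=\frac{|\II|}r\ge N\LL^{-2C},\qquad U_m=\frac{|\II|}{\varphi(r)\log2N}. \]
For $(q,r)=1$ we have $E_0(q)\ll1$. Applying \eqref{BV} to the moduli $rq$ gives $\sum^*E_m(q)\ll N\LL^{-A-4C}$ for $m\ge1$. Again \eqref{unweight} gives (I) and (II), and Theorem~\ref{sieve} completes the proof. \qed

\end{document}
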